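\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}
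\newcommand{\sh}{\mathsf{s}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Plancherel corners process in doubly periodic dimer models\\ at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Aztec diamond of size $N$ with $k\times\ell$-periodic edge weights $\nu^\beta$, as $N$ and the inverse temperature $\beta$ tend to infinity together. For all $\log\nu$ outside finitely many hyperplanes, and also for the two-periodic weights, we prove that each turning point undergoes a freezing transition at a size that is exponential in $\beta$. The transition is universal. In total variation, the particles are described by the Plancherel measure of the infinite-dimensional unitary group, with independent marks and a common random shift by at most one period. This process interpolates between a frozen configuration and the marked GUE-corners process. The result answers two questions of Berggren and Bradinoff. Instead of analyzing a correlation kernel, we show that a long product of shuffled transfer matrices is extremely close to a matrix of rank one.
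\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Where the arctic curve of a random tiling is tangent to a straight side of the domain, one sees a triangular array of interlacing particles. For uniform weights this array converges to the GUE-corners process. This was discovered in \cite{JN06,OR06} and proved for lozenge tilings of general domains in \cite{AG22}. Periodic weights can split such a \emph{turning point} into several \cite{Mkr21,BB23}. They can also leave a trace in the limit. Berggren and Bradinoff \cite{BBr26} showed, for a family of $2\times\ell$-periodic Aztec diamonds, that the limiting particles carry independent marks; see also \cite{RR25}.

In these works the periodic weights are fixed. Berggren and Borodin \cite{BB24} raised them to a power $\beta$ and let first $N\to\infty$ and then $\beta\to\infty$. For generic weights the limit shape then crystallizes: the rough region collapses, and gaseous facets can reach the turning points. Much less is known when the two limits are taken together. The closest result is that of Johansson and Mason \cite{JM23}, who found Airy and discrete Bessel statistics in the thin rough region of the two-periodic model, away from the turning points.

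Two questions on the joint limit are raised in \cite[Section 1.6]{BBr26}. What lies between the GUE-corners regime and the frozen regime in the two-periodic model? And for general periodic weights, how much of the behavior at a turning point is universal? The $\infty$-corners process is suggested there as a possible answer to the first question.

We answer the first question completely, and the second for generic weights of arbitrary period. The intermediate process turns out to be discrete. Apart from its marks and a shift, it depends on the weights through two numbers only.

\subsection{The Aztec diamond and its clusters of particles}

The Aztec diamond of size $N$ has black vertices $(t,x)$, $0\le t\le N$, $1\le x\le N$, and white vertices $(t,y)$, $1\le t\le N$, $0\le y\le N$. The index $t$ counts columns from the side under study. The black vertex $(t,x)$ is joined to the white vertices $(t,x)$ and $(t,x-1)$ by edges of weights $a_t(x)$ and $b_t(x)$. The black vertex $(t-1,x)$ is joined to the same two white vertices by edges of weights $\bar a_t(x)$ and $\bar b_t(x)$. The weight of an edge $e$ has the form $\nu(e)^\beta$, where $\nu>0$ is fixed and has period $k\ge2$ in $x$ and $\ell\ge1$ in $t$. The probability of a dimer cover is proportional to the product of its weights.

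A \emph{particle} on level $t$ is a dimer $e=(y,x)$ joining the white vertex $(t,y)$ to the black vertex $(t,x)$. These are the south and west dimers of \cite{BBr26}. We write $Q_t(x,y)$ for the weight of $e$, and $e+j$ for $(y+j,x+j)$. Level $t$ contains $t$ particles $e^t_i=(y^t_i,x^t_i)$, and
\begin{equation}\label{eq:interlace}
y^t_i<x^{t-1}_i\le y^t_{i+1},\qquad x^t_i<x^t_{i+1}.
\end{equation}
Define functions $g_t,g_t^*$ on $\ZZ$ and numbers $z_t,\xi_t$ by
\[
g_t(0)=1,\qquad \bar a_t(y)g_t(y)=\bar b_t(y)g_t(y-1),\qquad g^*_t=\frac1{\bar a_tg_t},\qquad z_t=g_t(k)=\e^{\beta\xi_t}.
\]
The turning points on our side are indexed by the distinct values among $z_1,\dots,z_\ell$, cf.\ \cite{BB23}. In \cite{BBr26} all these values are equal. For such a value $q$, put
\[
\iota_q(t)=\#\{1\le s\le t:z_s<q\},\qquad r_q(t)=\#\{1\le s\le t:z_s=q\}.
\]
The \emph{cluster} at the turning point $q$ consists of the particles $e^t_{\iota_q(t)+i}$, $1\le i\le r_q(t)$. Every particle belongs to exactly one cluster.

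\subsection{Ground states and marks}

A \emph{strand} is a sequence of edges $e_t=(y_t,x_t)$, $t\in\ZZ$, with $x_t-y_t\in\{0,1\}$ and $y_t<x_{t-1}\le y_t+k$. Together with its translates by $k\ZZ$, it forms a configuration with one particle per period on each level. A strand is \emph{closed of type $(p,m)$} if $e_{t+p\ell}=e_t-km$ for all $t$. Its weight is then
\[
\e^{\beta E}=\prod_{t=1}^{p\ell}g^*_t(x_{t-1})g_t(y_t)Q_t(x_t,y_t).
\]
Let $\cE(\xi)$ be the maximum of $(E+m\xi)/p$ over closed strands, and call the maximizers \emph{ground states at $\xi$}. This is a maximal cycle mean in a finite graph, so $\cE$ is convex and piecewise affine. It does not depend on $\beta$.

\begin{definition}\label{def:locked}
The weights $\nu$ are \emph{locked} if the following holds for each $\xi_*\in\{\xi_1,\dots,\xi_\ell\}$. There are an integer $m$ and nonempty sets of edges $M_t$, with $M_{t+\ell}=M_t-km$, such that every choice $e_t\in M_t$, $t\in\ZZ$, is a strand, and the ground states at $\xi_*$ are exactly the closed strands of this form and their translates by $k\ZZ$.
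\end{definition}

The elements of $M_t$ will be the marks. For locked weights all ground states at $\xi_*$ have the same slope, so $\cE$ is affine near $\xi_*$. The \emph{gap} of $\xi_*$ is the maximal open interval $(\xi_-,\xi_+)\ni\xi_*$ on which $\cE$ is affine. One of its ends may be infinite. The set of ground states is the same throughout the gap.

\begin{proposition}\label{prop:generic}
The weights are locked whenever $\log\nu$ lies outside a certain finite union of hyperplanes. The two-periodic weights are locked as well.
\end{proposition}

\subsection{The Plancherel corners process}\label{sec:plancherel}

For $\gamma^+,\gamma^-\ge0$ write $\Phi^0(\zeta)=\sum_v\varphi(v)\zeta^v=\exp\big(\gamma^+(\zeta-1)+\gamma^-(\zeta^{-1}-1)\big)$. The \emph{Plancherel corners process} is the random integer array $(\lambda^r_i)_{1\le i\le r}$, with $\lambda^{r}_i\le\lambda^{r-1}_i\le\lambda^{r}_{i+1}$, such that
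\[
\PP(\lambda^1,\dots,\lambda^r)=\det\big[\varphi(\lambda^r_i+i-j)\big]_{i,j=1}^r .
\]
It comes from the Plancherel characters of $U(\infty)$ \cite{BK08}. For $\gamma^-=0$ its levels are Charlier ensembles, and it is the fixed-time law of the growth model in \cite{BF14}. With $\Delta$ the Vandermonde determinant,
\begin{equation}\label{eq:plgf}
\sum_{v\in\ZZ^r}\det[\varphi(v_i-j)]\prod_i\zeta_i^{v_i}=\Delta(\zeta)\prod_i\zeta_i\Phi^0(\zeta_i).
\end{equation}
All entries are nonpositive if $\gamma^+=0$ and nonnegative if $\gamma^-=0$. If $\gamma=\gamma^++\gamma^-\to\infty$, Fourier inversion in \eqref{eq:plgf} shows that $(\lambda-\gamma^++\gamma^-)/\sqrt\gamma$ has a limiting density proportional to $\Delta(x^r)\e^{-|x^r|^2/2}$ on real interlacing arrays with last row $x^r$. This is the GUE-corners process.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\nu$ be locked and let $q=\e^{\beta\xi_*}$ be a turning point, with gap $(\xi_-,\xi_+)$ and mark sets $M_t$. There are constants $c,C>0$ and, for large $\beta$, numbers $\sigma_\pm^2=\sigma_\pm^2(\beta)\ge0$, given in \eqref{eq:sigma}, with the following properties. Put $\sigma^2=\sigma_+^2+\sigma_-^2$.
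\begin{enumerate}[(a)]
\item As $\beta\to\infty$,
\[
-C\le\frac{\log\sigma^2}\beta\le-\min(\xi_+-\xi_*,\xi_*-\xi_-)+o(1),\qquad \frac1\beta\log\frac{\sigma_+^2}{\sigma_-^2}\to2\xi_*-\xi_--\xi_+ .
\]
\item Fix $T$. Let $\beta\to\infty$, and let $N=N(\beta)$ be arbitrary subject to $N\sigma^2\ge\e^{-c\beta}$. There are $\sh\in\ZZ$ and $p\in[0,1]$, depending on $\beta$ and $N$, such that the total variation distance between the cluster $(e^t_{\iota_q(t)+i})_{t\le T,\,i\le r_q(t)}$ and the array
\begin{equation}\label{eq:main}
\mathfrak m^t_i+k\big(\lambda_i^{r_q(t)}+i+\iota_q(t)+\sh+S\big)
\end{equation}
tends to zero. Here $\lambda$ is the Plancherel corners process with $\gamma^\pm=N\sigma_\pm^2$, each $\mathfrak m^t_i$ is uniform on $M_t$, $S$ is Bernoulli$(p)$, and all of these are independent.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:plancherel}, the theorem contains three regimes.

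\begin{corollary}\label{cor:regimes}
In the setting of Theorem~\ref{thm:main}(b):
\begin{enumerate}[(i)]
\item If $N\sigma^2\to0$, the cluster is frozen, apart from the marks and the common shift $S$.
\item If $N\sigma_\pm^2\to\gamma^\pm<\infty$, it is described by the marked Plancherel corners process with these parameters. Unless $\xi_*$ is the midpoint of its gap, one of the two parameters vanishes.
\item If $N\sigma^2\to\infty$, the positions, centered and divided by $k\sigma\sqrt N$, converge to the GUE-corners process, with level $t$ corresponding to row $r_q(t)$. The marks become independent of the positions and of each other.
\end{enumerate}
\end{corollary}

The two-periodic model is given by $a_t=\bar a_t=1$ and $b_t(x)=\bar b_t(x)=\sa^{(-1)^{x+t+1}}$. For even $N$ these are the weights of \cite{BBr26}, and a reflection exchanges $\sa$ and $\sa^{-1}$. In this model all parameters are explicit, and no condition on the size is needed.

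\begin{theorem}\label{thm:two}
In the two-periodic model, let $\sa\to0$ and $N\to\infty$ in any manner. For fixed $T$, the total variation distance between $(x^t_i)_{i\le t\le T}$ and
\[
2\big(\lambda^t_i+i+\lfloor N/4\rfloor+S\big)-t
\]
tends to zero. Here $\lambda$ is the Plancherel corners process with $\gamma^+=\gamma^-=N\sa^2/8$. The shift $S$ is an independent fair coin if $N\equiv3\pmod4$, and $S=0$ otherwise.
\end{theorem}

Thus the transition takes place at $\sa\asymp N^{-1/2}$, where the first particle fluctuates as a difference of two Poisson variables. The case $N\equiv3\pmod4$ shows that $S$ cannot be removed from Theorem~\ref{thm:main}. We interpret $S$ as a trace of the discrete Gaussian height of the adjacent gaseous facet \cite{BN25}, but do not use this interpretation.

\subsection{Outlook on further developments}

Three matters are left open. First, Theorem~\ref{thm:main} identifies the critical size as $\sigma^{-2}$, but for general weights we only bound its exponential rate. It should be possible to read the rate from the tropical curve of \cite{BB24}. Second, outside the two-periodic model we do not treat sizes below $\e^{-c\beta}\sigma^{-2}$. Third, some hypothesis on $\nu$ is necessary, since uniform weights do not depend on $\beta$. We do not classify the limits for weights that are not locked.

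\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} expresses the law of the first levels through a product $B_n$ of $n$ bidiagonal matrices. In Section~\ref{sec:convergence} we state four asymptotic properties of $B_n$ and deduce Theorem~\ref{thm:main}(b). They are proved in Section~\ref{sec:analysis}. Section~\ref{sec:parameters} contains the proofs of Theorem~\ref{thm:main}(a), Proposition~\ref{prop:generic} and Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\beta$ is large. The constants $c,C>0$, and those implicit in $O(\cdot)$, do not depend on $\beta$, $N$ or $n$. We write $\e^{O(\beta)}$ for a quantity between $\e^{-C\beta}$ and $\e^{C\beta}$.

\subsection{Transfer matrices and the shuffle}

Define operators on sequences by
\[
Q_tf(x)=a_t(x)f(x)+b_t(x)f(x-1),\qquad D_tf(x)=\bar a_t(x)f(x)-\bar b_t(x)f(x-1),
\]
\[
A_tf(y)=g_t(y)\sum_{x=y+1}^{y+k}g_t^*(x)f(x).
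\]
A $k$-periodic operator $K$ preserves the space of functions with $f(x+k)=zf(x)$. We identify such a function with its values on a fixed \emph{window} of $k$ consecutive integers. Then $K$ acts by the $k\times k$ matrix $K(z)_{jx}=\sum_vK(j,x+kv)z^v$. One checks that $D_tg_t=0$ and $D_t(z)A_t(z)=z/z_t-1$.

The next lemma is the domino shuffle, written as a matrix refactorization as in \cite{BD19,CD23}. The bound is a quantitative form of the properness of the spectral transform \cite{KO06}.

\begin{lemma}\label{lem:shuffle}
There are operators $Q_t^{(n)},D_t^{(n)}$, $n\ge0$, of the same form as $Q_t,D_t$, with the same periods and the same numbers $z_t$, such that $Q_t^{(0)}=Q_t$, $D^{(0)}_t=D_t$, and
\begin{equation}\label{eq:shuffle}
D_t^{(n+1)}Q_t^{(n)}=Q_{t-1}^{(n+1)}D_t^{(n)} .
\end{equation}
All their weights are $\e^{O(\beta)}$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $g>0$ span the kernel of $D^{(n)}_t$. Choose $D_t^{(n+1)}$ so that it annihilates the positive function $Q_t^{(n)}g$. The left side of \eqref{eq:shuffle} is then a second order operator that annihilates $g$, so it has $D^{(n)}_t$ as a right factor. Comparing extreme coefficients shows that the left factor has positive weights. It also shows that the products of $a/\bar a$ and of $b/\bar b$ over a fundamental domain do not depend on $n$. We remain free to multiply \eqref{eq:shuffle} on the left by a positive periodic function.

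Put $z_*=2\max_tz_t$. The matrices $D_t(z_*)^{-1}$ have positive entries. Conjugate all operators by $z_*^{x/k}$, multiply all $D_t$ by a common constant, and apply the gauge transformation given by the Perron eigenvector of $Q_\ell D_\ell^{-1}\cdots Q_1D_1^{-1}$ at $z_*$ and its images. In this way we obtain $Q_t1=D_t1=1$. These operations respect \eqref{eq:shuffle}, change weights by factors $\e^{O(\beta)}$, and can be undone afterwards. Using the freedom above, we keep $Q_t^{(n)}1=D_t^{(n)}1=1$ for all $n$.

Now $a+b=1=\bar a-\bar b$, so $a\le1\le\bar a$. The invariance of $\prod a/\bar a$ gives $a,\bar a=\e^{O(\beta)}$. Since $\bar b\le\bar a$ and $\prod_x\bar b/\bar a=z_t$, also $\bar b=\e^{O(\beta)}$. Finally, $b\le1$ and the invariance of $\prod b/\bar b$ give $b=\e^{O(\beta)}$.
\end{proof}

The construction applies to all positive periodic weights and depends continuously on them. Define $A^{(n)}_t$ from $D^{(n)}_t$, and set
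\[
B_t^{(n)}=Q_t^{(n)}\cdots Q_t^{(1)},\qquad B_n=B_0^{(n)},\qquad \cA_n=Q^{(n)}_\ell A^{(n)}_\ell\cdots Q^{(n)}_1A^{(n)}_1,\qquad\cA=\cA_0 .
\]
By \eqref{eq:shuffle}, $Q_t^{(n)}A_t^{(n)}=A_t^{(n+1)}Q_{t-1}^{(n+1)}$. Hence
\begin{gather}
D_t^{(n+1)}B_t^{(n)}Q_t=B^{(n+1)}_{t-1}D_t,\qquad B_t^{(n)}Q_tA_t=A_t^{(n+1)}B_{t-1}^{(n+1)},\label{eq:push}\\
\cA_n=A_\ell^{(n+1)}Q^{(n+1)}_{\ell-1}\cdots A_1^{(n+1)}Q_0^{(n+1)},\qquad B_n\cA=\cA_nB_n .\label{eq:intertwine}
\end{gather}
In particular, all $\cA_n(z)$ have the same characteristic polynomial.

\begin{lemma}\label{lem:B}
Let $n\ge2k$ and $B=B_t^{(n)}$.
\begin{enumerate}[(i)]
\item Each entry of $B(z)$ is a polynomial in $1/z$ of degree at most $n/k+1$, with nonnegative coefficients. All its zeros in $\CC^*$ are negative.
\item If $|z|=\e^{O(\beta)}$ and $|\arg z|\le0.9\pi$, the moduli of any two entries have ratio $\e^{O(\beta)}$.
\item The $2\times2$ minors of $B(z)$ are polynomials in $-1/z$ with nonnegative coefficients.
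\end{enumerate}
\end{lemma}

\begin{proof}
The operator $B$ is totally nonnegative, being a product of nonnegative bidiagonal matrices. Let $j,x,x'$ lie in the window and $\kappa\ge0$. The Toeplitz matrix with symbol $B(z)_{jx}+\kappa B(z)_{jx'}$ arises from $B$ by deleting rows and columns and merging adjacent columns, so it is totally nonnegative. By \cite{ASW52}, the symbol of a banded totally nonnegative Toeplitz matrix has only negative zeros in $\CC^*$. This gives (i).

It also shows that the ratio of two entries in one row maps $\CC\setminus(-\infty,0]$ into itself. The same holds for two entries in one column. By the Schwarz--Pick lemma it suffices to prove (ii) for $z>0$. There it holds because the products of the first $k$ and of the last $k$ factors have all entries $\e^{O(\beta)}$.

A single factor is lower bidiagonal, with one more entry $b/z$ in the top right corner, and it satisfies (iii) by inspection. The Cauchy--Binet formula extends (iii) to products.
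\end{proof}

\subsection{The law of the first levels}

A \emph{configuration} is an array of edges $(e^t_i)_{i\le t\le T}$ with positions in $\ZZ$ that satisfies \eqref{eq:interlace}. Its weight is
\begin{equation}\label{eq:W}
W=\prod_{t=1}^T\ \prod_{i<t}g_t^*(x_i^{t-1})\prod_{i\le t}g_t(y^t_i)Q_t(x^t_i,y^t_i).
\end{equation}

\begin{proposition}\label{prop:law}
The first $T$ levels have the law $Z^{-1}W\,h_T(x^T)$, where
\[
h_t(x)=\det\big[B_t^{(N-t)}(j,x_i)\big]_{N-t<j\le N,\ 1\le i\le t}.
\]
If all positions are translated by $-k\lfloor N/k\rfloor$ and $N\ge T+2k$, then $Z=\e^{O(\beta)}\prod_{t\le T}\|B_T^{(N-T)}(z_t)\|$.
\end{proposition}

\begin{proof}
The particles determine the cover. A free black vertex $(t-1,x)$ uses the edge $\bar a_t(x)$ if $y^t_i<x<x_i^{t-1}$ for some $i$ or if $x>y^t_t$, and the edge $\bar b_t(x)$ otherwise. So the weight of a cover is a constant times \eqref{eq:W} with $T=N$. Since $h_N$ is the indicator of $\{1,\dots,N\}$, the claim holds for $T=N$.

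We now sum out level $t$. Let $G_t^\uparrow(y,x)=g_t(y)g_t^*(x)\one_{y\ge x}$, so that $D_tG_t^\uparrow=1$. The determinant $\det[g_t(y^t_j)\,|\,G^\uparrow_t(y^t_j,x^{t-1}_i)]$ equals $\prod g_t\prod g_t^*$ times the indicator of interlacing. By the Cauchy--Binet formula, the sum over level $t$ is
\[
\det\big[B'g_t(j)\,\big|\,B'G_t^\uparrow(j,x_i^{t-1})\big]_{N-t<j\le N},\qquad B'=B_t^{(N-t)}Q_t .
\]
Apply $D_t^{(N-t+1)}$ in the variable $j$ to all rows except the first. By \eqref{eq:push}, the determinant equals $B'g_t(N-t+1)\,h_{t-1}(x^{t-1})$ divided by a product of $t-1$ shuffled weights. This proves the first claim. It also gives $Z=\e^{O(\beta)}\prod_{t\le T}\|B_t^{(N-t)}(z_t)\|$ after the translation. By the second identity in \eqref{eq:push}, the norms of the $B_t^{(N-t)}(z)$, $t\le T$, agree up to factors $\e^{O(\beta)}$ for positive $z=\e^{O(\beta)}$.
\end{proof}

\subsection{The spectral curve and multivalent functions}\label{sec:curve}

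Up to a rescaling of $w$ by $\prod_{t=1}^\ell(z/z_t-1)$ and signs, the curve $\det(w-\cA(z))=0$ is the spectral curve of the dimer model \cite{BB23}. By \eqref{eq:intertwine}, an eigenfunction $\psi$ of $\cA_n(z)$ is the restriction to a white column of a null vector of the Kasteleyn operator, for the weights obtained after $n+1$ shuffles. We use two known facts; see \cite{KOS06}, \cite[Theorem 1 and Lemma 1]{KO06}, and also \cite{BCT23,BB23}.

\begin{enumerate}
\item[(S1)] For all positive weights the spectral curve is a Harnack curve. In particular, for $z\notin(-\infty,0]$ the matrix $\cA(z)$ has a simple eigenvalue $w_1(z)$ whose modulus exceeds that of all others.
\item[(S2)] For a dense set of weights, the compactified curve is smooth and connected, of some genus $g$. Its real locus consists of $g$ compact ovals and one more oval. The last one contains the $2k+2\ell$ distinct points at infinity and the arc $\{(z,w_1(z)):z>0\}$. The divisor of $\psi(x+1)/\psi(x)$ is $\mathcal D_{x+1}-\mathcal D_x+p_{0,x}-p_{\infty,x}$. Here $\mathcal D_x$, the divisor of the coordinate $\psi(x)$ away from infinity, has exactly one point on each compact oval, and $p_{0,x}$, $p_{\infty,x}$ lie over $z=0$ and $z=\infty$.
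\end{enumerate}

Call an analytic function \emph{$d$-valent} if it is constant or takes each value at most $d$ times. A branch of an algebraic function of bounded degree has bounded valence. By a classical theorem of Montel and Cartwright \cite[Chapter 2]{Hay94}, a family of $d$-valent functions on a domain that is bounded on some circle is locally bounded. A $d$-valent function on $\CC^*$ is a Laurent polynomial with exponents in $[-d,d]$. Applying this in each variable gives (V1) below, and Hurwitz's theorem then gives (V2).

\begin{enumerate}
\item[(V1)] Consider analytic functions on $\{R^{-1}<|\zeta_i|<R\}$, with $R\to\infty$, that are $d$-valent in each variable and have maximum modulus $1$ on the unit torus. A subsequence converges locally uniformly to a nonzero Laurent polynomial.
\item[(V2)] Let $f$ be $d$-valent and free of zeros on $\{R_1<|z|<R_2\}$. Write $f=Cz^m\e^{\phi}$, where the Laurent series of $\phi$ has no constant term. Then $|m|\le d$ and $\phi\to0$ on $\{RR_1\le|z|\le R_2/R\}$ as $R\to\infty$, uniformly in $f$, $R_1$ and $R_2\ge R^2R_1$.
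\end{enumerate}

\section{Convergence to the Plancherel corners process}\label{sec:convergence}

Fix locked weights and a turning point $\xi_*$. We may assume that $\ell$ divides $T$, so that $B_T^{(n)}=B_n$. We make the translation in Proposition~\ref{prop:law}. The rows of $h_T$ are then indexed by a bounded set $J$ of $T$ consecutive integers. The set $X$ of black endpoints of $M_T$ lies in an interval of $k$ integers, which we take as the window.

If an end of the gap is infinite, replace it by a finite number beyond all $\xi_t$, and call it \emph{artificial}. Fix $\eta>0$ such that all $\xi_t$ are at distance at least $10\eta$ from $\xi_\pm$, and put
\[
\An_j=\{z:\xi_-+j\eta\le\beta^{-1}\log|z|\le\xi_+-j\eta\}.
\]
A cluster is \emph{near} if its parameter $q$ lies in $\An_0$, and \emph{far} otherwise. Near clusters share the sets $M_t$. Let $q_1\le\dots\le q_T$ be the numbers $z_1,\dots,z_T$ in increasing order, so that $e^T_i$ belongs to the cluster $q_i$. Let $I$ be the set of those $i$ for which this cluster is near.

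\subsection{Four properties of the transfer matrix}

\begin{proposition}\label{prop:top}
On $\An_1$ the matrices $\cA_n(z)$ have a simple eigenvalue $w_1(z)$ of strictly largest modulus. Its spectral projection satisfies $\|\Pi_n\|\le\e^{C\beta}$, and $|\Pi_n(z)_{j_nj_n}|\ge1/(2k)$ for an index $j_n$ independent of $z$. For $z\in\An_1$ or $z$ near $(0,\infty)$, let $\psi^n_z$ be the eigenfunction with $\psi_z^n(j_n)=1$, and define $\Lambda_n$ by $B_n\psi^0_z=\Lambda_n(z)\psi^n_z$. Then, as $\beta\to\infty$, uniformly in $n$ and $z\in\An_3$,
\begin{equation}\label{eq:Lambda}
\Lambda_n(z)=C_nz^{m_n}\e^{nF(z)}(1+o(1)),\qquad F(z)=\kappa_+z(1+o(1))+\kappa_-z^{-1}(1+o(1)).
\end{equation}
Here $C_n>0$ and $m_n\in\ZZ$. The function $F$ is analytic, real on the real axis and independent of $n$, and $\kappa_\pm\ge0$ are its Laurent coefficients at $z^{\pm1}$.
\end{proposition}

Let $\chi_z$ be row $j_0$ of $\Pi_0(z)$, so that $\Pi_0=\psi^0\chi$. We define
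\begin{equation}\label{eq:sigma}
\sigma_\pm^2=\kappa_\pm\e^{\pm\beta\xi_*},\qquad \Gamma=n\big(\kappa_+\e^{\beta(\xi_+-3\eta)}+\kappa_-\e^{-\beta(\xi_-+3\eta)}\big).
\end{equation}
When $n\sigma^2$ is of order one, $\Gamma$ is already exponentially large in $\beta$.

\begin{proposition}\label{prop:rank}
For $n\ge2k$ and $z\in\An_4$,
\[
\|B_n(z)-\Lambda_n(z)\psi_z^n\chi_z\|\le\e^{C\beta-c\Gamma}\,C_n|z|^{m_n}.
\]
\end{proposition}

The next estimate separates the near clusters from the far ones. Let $\pi_n(z)=B_n(z)_{j_nj_0}$ and $\cL(\xi)=\log\pi_n(\e^{\beta\xi})$. The function $\cL$ is convex.

\begin{proposition}\label{prop:sep}
If $n\ge2k$ and the end $\xi_\pm$ is not artificial, then
\[
\cL'(\xi_\pm+4\eta)-\cL'(\xi_\pm-4\eta)\ge c\Gamma-C\beta .
\]
\end{proposition}

The random shift comes from the symmetric function
\[
H(u_1,\dots,u_T)=\det\big[\psi^n_{u_i}(j)\big]_{j\in J,\,i\le T}\big/\Delta(u),\qquad n=N-T.
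\]

\begin{proposition}\label{prop:H}
Put $u_i=q_i\zeta_i$ for $i\in I$ and $u_i=q_i$ otherwise. Every sequence of pairs $(\beta,N)$ with $\beta\to\infty$ has a subsequence along which a nonzero real multiple of $H(u)$ converges, locally uniformly on $(\CC^*)^I$, to
\[
P(\zeta)=\mathbb E\prod_{i\in I}\zeta_i^{S_{q_i}}.
\]
Here the $S_q$ are random integers indexed by the near clusters. Each takes at most two values, which are consecutive, and $S_q\le S_{q'}$ for $q<q'$.
\end{proposition}

\subsection{The weight of a cluster}

A configuration consists of its clusters, subject to those inequalities in \eqref{eq:interlace} that involve two different clusters. In each such inequality the cluster with the smaller parameter is on the left. A \emph{cluster configuration} is an array for one cluster that satisfies the inequalities within that cluster. The weight \eqref{eq:W} factors as $W=\prod_qW_q$.

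In a column with $z_t=q$, the cluster $q$ gains a particle. In any other column, its $i$th particle \emph{jumps} from a black site $x$ on level $t-1$ to a white site $y$ on level $t$. We have $y<x$ if $z_t>q$, and $y\ge x$ if $z_t<q$. Let $L$ be the total length of these jumps, and let $x_1<\dots<x_r$, $r=r_q(T)$, be the black positions on level $T$. All positions are within $L+T$ of $[x_1,x_r]$. Choosing the levels from $T$ downwards, we see that the number of cluster configurations with given $x$ and $L$ is at most
\begin{equation}\label{eq:count}
C(1+L)^C(1+x_r-x_1)^{d_q},\qquad d_q=r(r-1)/2 .
\end{equation}
Call a cluster configuration \emph{good} if its particles have the form $\mathfrak m^t_i+k(\lambda_i^{r_q(t)}+i+\iota_q(t))$, where $\lambda$ is an interlacing integer array and each $\mathfrak m^t_i$ lies in the mark set $M_t$ of that cluster. By Definition~\ref{def:locked}, every choice of $\lambda$ and of the marks gives a cluster configuration, and different choices give different ones.

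\begin{lemma}\label{lem:gauge}
For each cluster there is a function $\sg_q(x)=\e^{O(\beta)}q^{x/k}$, with $\sg_q(x+k)=q\,\sg_q(x)$, and a constant $K_q=\e^{O(\beta)}$ such that
\[
W_q=K_q\,\overline W_q\prod_i\sg_q(x_i).
\]
Here $\overline W_q=1$ for good configurations and $\overline W_q\le\e^{-c\beta(1+L)}$ for all others. If the cluster is near, a constant multiple of $\sg_q(x)\chi_{q\zeta}(x)$ converges to $\one_{x\in X}$, for $x$ in the window and locally uniformly in $\zeta\in\CC^*$.
\end{lemma}

\begin{proof}
Let $q=\e^{\beta\xi}$. Strands are paths in a directed graph with arcs $x\to y$ of weight $g_t^*(x)g_t(y)$, for $y<x\le y+k$, and arcs $y\to x$ of weight $Q_t(x,y)$. Multiply the weight of an arc that descends by $j$ by $q^{j/k}$, multiply arcs of the second kind by $\e^{-\beta\cE(\xi)/\ell}$, and take the quotient by the periods. We get a finite strongly connected graph. Its cycles have weight at most $1$, with equality exactly for ground states.

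Let $U_v(v')$ be the largest weight of a path from $v$ to $v'$, and let $U$ be the geometric mean of the functions $U_v$. Multiply the weight of each arc $v'\to v''$ by $U(v')/U(v'')$. The resulting \emph{reduced weight} is at most $1$, because this is so for each $U_v$. It equals $1$ on ground states. On any other arc the inequality is strict for $v=v''$, so the reduced weight is at most $\e^{-c\beta}$. Put $\sg_q(x)=q^{x/k}U(x)$ on the black vertices of level $T$.

Now express $W_q$ through reduced weights. In a column with $z_t=q$, pair the $i$th black site with the $i$th white site, which leaves one new white site. For a step from $x$ to $y$, write $y=y_0+kj$ with $y_0<x\le y_0+k$. The step contributes the reduced weight of $x\to y_0$ times $(z_t/q)^j$. Here $j\le0$ if $z_t>q$, and $j\ge1$ if $z_t<q$. A new white site contributes a constant times the reduced weight of an arc that enters a translate of it from a fixed black site of $M_{t-1}$. All contributions are maximal exactly when each particle lies in $M_t+k\ZZ$ and each jump has the extreme value of $j$. This is the definition of a good configuration. Any deviation costs a factor $\e^{-c\beta}$, and so does each further unit of $j$. This proves the bounds.

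Finally, $\e^{-\beta\cE(\xi)}\sg_q^{-1}\cA(q\zeta)\sg_q$ converges to $\zeta^m$ times the matrix that counts paths of reduced weight $1$. By Definition~\ref{def:locked}, this matrix is $\mathbf f\,\one_X^{\mathsf T}$, where $\mathbf f\ge0$ has support $X$. The conjugated projection $\Pi_0$ therefore converges to a multiple of $\mathbf f\,\one_X^{\mathsf T}$. So $j_0\in X$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:group}
Let $\cG$ be a set of consecutive clusters, and keep all inequalities among their particles. The total weight of their configurations with black positions $(x_i)$ on level $T$ is a constant times $\det[f_j(x_i)]$, where the $f_j$ are the functions $\partial_z^s\psi^0_z|_{z=q}$ with $q\in\cG$ and $0\le s<r_q(T)$.
\end{lemma}

\begin{proof}
Let $V_t$ be the space of functions $Q_tf_t$, where $D_1f_1=0$ and $D_sf_s=Q_{s-1}f_{s-1}$ for $1<s\le t$. Its dimension is at most $t$. A \emph{$\cG$-function} is a sum of terms $x^sq^{x/k}$, $q\in\cG$, with periodic coefficients. We claim that the total weight on level $t$ is a determinant of $\cG$-functions from $V_t$.

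If $z_t$ is smaller than all elements of $\cG$, the jumps have weight $\det[G_t^\uparrow(y_i,x_j)]$. The Cauchy--Binet formula replaces each function $f$ by $Q_tG_t^\uparrow f$, and the sums converge. If $z_t$ is larger than all elements of $\cG$, use $G_t^\downarrow=g_t(y)g^*_t(x)\one_{y<x}$, for which $D_tG_t^\downarrow=-1$. If $z_t\in\cG$, the sums over $y_i<x_i\le y_{i+1}$ telescope. Each $f$ is then replaced by $Q_t\tilde f$ with $D_t\tilde f=f$, and $Q_tg_t$ is added. This proves the claim.

The functions $f_t=w_1^{-T/\ell}\prod_{t<s\le T}(z/z_s-1)\,A_tQ_{t-1}\cdots A_1\psi^0_z$ satisfy $D_tf_t=Q_{t-1}f_{t-1}$ and $Q_Tf_T=\psi^0_z$. Moreover, $D_1f_1$ vanishes to order $r_q(T)$ at $z=q$. So the derivatives in the statement, taken over all clusters, lie in $V_T$. They are $T$ linearly independent functions, hence a basis. Those with $q\in\cG$ span the $\cG$-functions in $V_T$.
\end{proof}

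\subsection{Proof of Theorem \ref{thm:main}(b)}\label{sec:proof}

Let $n=N-T$ and assume $N\sigma^2\ge\e^{-\eta\beta}$. It suffices to find a suitable subsequence in every sequence $\beta\to\infty$, so we may assume the conclusion of Proposition~\ref{prop:H}. By Theorem~\ref{thm:main}(a), whose proof does not use this section, $N\to\infty$, $\Gamma\ge\e^{5\eta\beta}$ and $N\le\e^{C\beta}\Gamma$. Hence, for any $c$ and $C$,
\begin{equation}\label{eq:tiny}
\e^{C\beta}N^C\e^{-c\Gamma}\to0 .
\end{equation}
By Proposition~\ref{prop:law} and Lemma~\ref{lem:B}, $Z=\e^{O(\beta)}\prod_i\pi_n(q_i)$.

\medskip\noindent\emph{Step 1: removing the far clusters.}
The far clusters form a lower group and an upper group. Keep the inequalities within each of these two groups and within each near cluster, and drop all others. Sum $Wh_T$ over the two groups. This defines a signed measure $\mu$ on families of near cluster configurations. Let $\mathcal O$ be the event that the inequalities between near clusters hold, and let $\PP$ be the true law of the near clusters. We claim that
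\begin{equation}\label{eq:step1}
\|Z\,\PP-\one_{\mathcal O}\,\mu\|_{\ell^1}=o(Z).
\end{equation}

Suppose that a dropped inequality involving a far cluster fails. It concerns two clusters $\xi'<\xi''$ on opposite sides of an end of the gap that is not artificial. Some positions $x',x''$ of these clusters on level $T$ then satisfy $x'-x''+L'+L''+2T\ge0$. We bound the indicator of this event by $\exp(\theta\beta(x'-x''+L'+L''+2T)/k)$, with a small constant $\theta\in(0,\eta)$, and we bound $|h_T|$ by the permanent. By Lemma~\ref{lem:gauge} and \eqref{eq:count}, the total absolute weight of such arrays is at most
\[
\e^{C\beta}N^CZ\exp\big(\cL(\xi'+\theta)-\cL(\xi')+\cL(\xi''-\theta)-\cL(\xi'')\big).
\]
By convexity, Proposition~\ref{prop:sep} and \eqref{eq:tiny}, this is $o(Z)$. This proves \eqref{eq:step1}.

\medskip\noindent\emph{Step 2: a generating function.}
Given functions $f_i$ on $J$, $i\in I$, substitute them for the near columns of $h_T$ and sum over the two far groups with their weights. This defines a multilinear form $\Xi(f_i:i\in I)$. Its coefficients are at most $\e^{C\beta}N^C\prod_{i\notin I}\pi_n(q_i)$. By Lemma~\ref{lem:group} and the Cauchy--Binet formula, the summation replaces the far columns by derivatives of $B_n\psi^0_z=\Lambda_n\psi_z^n$. So, with $u$ as in Proposition~\ref{prop:H},
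\begin{equation}\label{eq:Xi}
\Xi(\psi^n_{u_i}:i\in I)=\mathrm{const}\cdot H(u)\prod_{i<j,\ \{i,j\}\cap I\ne\emptyset}(u_j-u_i).
\end{equation}

For $i\in I$ write $x^T_i=\sx_i+kv_i$ with $\sx_i$ in the window. Then $\mu=\bar h_{\sx}(v)\prod_q\overline W_q$, where
\[
\sum_{v\in\ZZ^I}\bar h_\sx(v)\prod_{i\in I}\zeta_i^{v_i}=\Xi\big(B_n(u_i)\delta_{\sx_i}:i\in I\big)\prod_qK_q\prod_{i\in I}\sg_{q_i}(\sx_i).
\]
From now on $q$ runs over the near clusters. For a function $f$ on $\ZZ^I$, or for its generating function, put
\[
\|f\|_*=\sum_v|f(v)|\prod_q\Big(1+\max_{q_i=q_j=q}|v_i-v_j|\Big)^{d_q}.
\]
This norm is invariant under translation of a cluster. By \eqref{eq:count} and Lemma~\ref{lem:gauge}, the measure $f\prod_q\overline W_q$ has $\ell^1$-norm at most $C\|f\|_*$. The part of it where some cluster is not good has $\ell^1$-norm $o(1)\|f\|_*$.

Let $\DD=\{\tfrac12\le|\zeta_i|\le2,\ i\in I\}$. On $\DD$ replace each $B_n(u_i)$ by $\Lambda_n\psi^n\chi$. We have $n|F|=o(\Gamma)$ on $\An_4$ and $C_nq^{m_n}\le\e^{C\beta}\pi_n(q)$. By Proposition~\ref{prop:rank}, the error is $\prod_i\zeta_i^{m_n}$ times an analytic function bounded by $\e^{C\beta}N^C\e^{-c\Gamma}Z$. Its norm is therefore $o(Z)$.

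In the main term use \eqref{eq:Lambda}, \eqref{eq:Xi}, Proposition~\ref{prop:H} and the last claim of Lemma~\ref{lem:gauge}. Note that $u_j-u_i=u_j(1+o(1))$ if $q_i<q_j$. The main term becomes
\begin{equation}\label{eq:mainterm}
\mathcal Z\,\Psi(\zeta)\prod_{i\in I}\zeta_i^{m_n+\iota_{q_i}(T)}\ \big(\one_{\sx\in X^I}P(\zeta)+o(1)\big),\qquad
\Psi=\prod_q\Delta(\zeta_i:q_i=q)\prod_{i\in I}\Phi_{q_i}(\zeta_i).
\end{equation}
Here $\Phi_q(\zeta)=\e^{nF(q\zeta)-nF(q)}$, the constant $\mathcal Z$ is real, and the term $o(1)$ is analytic and uniform on $\DD$.

\medskip\noindent\emph{Step 3: Fourier inversion.}
Put $\gamma_q^\pm=N\kappa_\pm q^{\pm1}$ and $\gamma_q=\gamma_q^++\gamma_q^-$. Let $\Phi^0_q$ be the function of Section~\ref{sec:plancherel} with these parameters. By \eqref{eq:Lambda}, $\log(\Phi_q/\Phi_q^0)=o(\gamma_q)$ on $\{\frac12\le|\zeta|\le2\}$. Let $\mathsf b_q=o(\gamma_q)$ be the integer nearest to the derivative of this function at $1$. Define $\Psi^0$ as $\Psi$, with $\zeta^{\mathsf b_q}\Phi^0_q$ in place of $\Phi_q$. We claim that for $R$ analytic on $\DD$,
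\begin{equation}\label{eq:fourier}
\|\Psi R\|_*\le C\sup_\DD|R|,\qquad\|(\Psi-\Psi^0)R\|_*=o(1)\sup_\DD|R| .
\end{equation}

Let $\varsigma_q=(1+\gamma_q)^{1/2}$. Translate cluster $q$ by the integer nearest to $\Phi_q'(1)$, and write $\zeta_i=\exp(\ii\theta_i/\varsigma_{q_i})$ with $|\theta_i|\le\pi\varsigma_{q_i}$. Apply the Cauchy--Schwarz inequality with a large power of $1+\sum_i(v_i/\varsigma_{q_i})^2$ as weight, and then Parseval's identity. This bounds $\|f\|_*$ by $C\prod_q\varsigma_q^{d_q}$ times a Sobolev norm, of fixed order and in the variables $\theta$, of the generating function of $f$.

The functions $\varsigma_q^{d_q}\Delta$ and their derivatives grow at most polynomially in $\theta$. The derivatives of $R$ are $O(\sup_\DD|R|)$. Since $\re\log\Phi_q(\e^{\ii\vartheta})$ is even in $\vartheta$, it is at most $-c\gamma_q\vartheta^2$. So the translated functions $\Phi_q$ and $\zeta^{\mathsf b_q}\Phi_q^0$, with all their derivatives, are $O(\e^{-c\theta^2})$. This gives the first bound in \eqref{eq:fourier}.

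The logarithm of the ratio of these two functions vanishes at $\theta=0$. Its first derivative there is at most $\min(\frac12,o(\gamma_q))/\varsigma_q=o(1)$, and its higher derivatives are $o(1)$ everywhere. Dominated convergence gives the second bound.

By \eqref{eq:plgf}, \eqref{eq:mainterm} and \eqref{eq:fourier}, after multiplying $\mathcal Z$ by the number of choices of marks,
\begin{equation}\label{eq:step3}
\|\mu-\mathcal Z\,\QQ\|_{\ell^1}=o(|\mathcal Z|+Z).
\end{equation}
Here $\QQ$ is the following probability measure on good configurations. Sample $(S_q)$ as in Proposition~\ref{prop:H}. For each $q$ take an independent Plancherel corners process with parameters $\gamma_q^\pm$, and add $m_n-1+\mathsf b_q+S_q$ to its entries. Choose the marks uniformly and independently.

\medskip\noindent\emph{Step 4: the near clusters are ordered.}
For good configurations, $\mathcal O$ holds if, whenever $q<q'$, all entries of the array of $q$ are at most all entries of the array of $q'$. We have $\gamma_q^+=o(\gamma^+_{q'})$ and $\gamma^-_{q'}=o(\gamma_q^-)$. We may assume that $G=\gamma_q^-+\gamma_{q'}^+$ is bounded or tends to infinity.

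In the first case $\mathsf b_q=\mathsf b_{q'}=0$ and $\gamma_q^+,\gamma_{q'}^-\to0$. With probability tending to one, the Plancherel array of $q$ is then nonpositive and that of $q'$ is nonnegative. Moreover $S_q\le S_{q'}$. In the second case the center of $q'$ exceeds that of $q$ by $G(1+o(1))$, while the fluctuations are $O(\sqrt G)$. In both cases $\QQ(\mathcal O)\to1$.

Now \eqref{eq:step1} and \eqref{eq:step3} give $\|Z\,\PP-\mathcal Z\,\QQ\|_{\ell^1}=o(|\mathcal Z|+Z)$. Comparing total masses gives $\mathcal Z/Z\to1$. Hence $\|\PP-\QQ\|_{\ell^1}\to0$. The marginal of $\QQ$ at $q=\e^{\beta\xi_*}$ has the form \eqref{eq:main}. \qed

\section{Asymptotic analysis of the transfer matrix}\label{sec:analysis}

\subsection{The top eigenvector}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
The trace of $\cA(z)^p$ is the sum of $\e^{\beta E}z^{m'}$ over closed strands of type $(p,m')$, taken modulo translation. On $\An_1$ the ground states dominate. So for $p\le k$,
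\[
\Tr\cA(z)^p=(\mathsf Pz^m)^p(1+o(1)),\qquad\mathsf P=\e^{\beta(\cE(\xi_*)-m\xi_*)}\prod_{t=1}^\ell|M_t| .
\]
By Newton's identities, one eigenvalue is $w_1=\mathsf Pz^m(1+o(1))$ and the others are $o(w_1)$. Hence
\[
\Pi_n=\prod_{i\ge2}\frac{\cA_n-w_i}{w_1-w_i}=\Big(\frac{\cA_n}{w_1}\Big)^{k-1}+\sum_{p<k}o(1)\Big(\frac{\cA_n}{w_1}\Big)^p ,
\]
and $\|\Pi_n\|\le\e^{C\beta}$ by Lemma~\ref{lem:shuffle}. The diagonal entries of $\cA_n^p$ have nonnegative coefficients and sum to $\Tr\cA^p$. So they are $O(|w_1|^p)$, and in each of them the monomials other than $z^{mp}$ are $o(|w_1|^p)$. Choose $j_n$ so that the coefficient of $z^{m(k-1)}$ in $(\cA_n^{k-1})_{j_nj_n}$ is largest. Then $|(\Pi_n)_{j_nj_n}|\ge1/k-o(1)$.

By \eqref{eq:intertwine}, $Q_0^{(i)}$ is a right factor of $\cA_{i-1}$, so it does not annihilate $\psi^{i-1}_z$. Thus $\Lambda_n$ has no zeros on $\An_1$. Write $\Lambda_n=C_nz^{m_n}\e^{\phi_n}$ as in (V2).

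We show that $\Lambda_{n+n'}/(\Lambda_n\Lambda_{n'})$ has bounded valence. By Hurwitz's theorem we may perturb the weights and assume (S2). Then $\Lambda_n$ extends to the meromorphic function $(B_n\psi)(j_n)/\psi(j_0)$ on the curve. By Lemma~\ref{lem:B}(i), it has a pole of order at most $n/k+O(1)$ at each of the $k$ points over $z=0$, and $O(1)$ other poles.

By \eqref{eq:shuffle}, $\det Q_0^{(i)}(z)$ vanishes at the zero $\alpha_i$ of $\det Q_i(z)$, and $\alpha_{i+\ell}=\alpha_i$. The kernel of $Q^{(i)}_0(\alpha_i)$ is the eigenline of $\cA_{i-1}$ at the point $(\alpha_i,0)$. So the $i$th factor of $B_n$ raises the order of vanishing at this point. Therefore $\Lambda_n$ vanishes to order at least $n/\ell-O(1)$ at each of these $\ell$ points. A principal divisor has degree zero, so
\begin{equation}\label{eq:div}
\operatorname{div}\Lambda_n=\frac n\ell\sum_{i=1}^\ell(\alpha_i,0)-\frac nk\sum_{x=1}^kp_{0,x}+(\text{a divisor of bounded total mass}).
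\end{equation}
Hence the quotient has bounded degree, as claimed.

By (V2), $m_{n+n'}-m_n-m_{n'}=O(1)$, and $\phi_{n+n'}-\phi_n-\phi_{n'}=o(1)$ on $\An_2$, uniformly in $n$ and $n'$. So the limits $\tau=\lim m_n/n$ and $F=\lim\phi_n/n$ exist, and $\phi_n-nF=o(1)$. This is the first half of \eqref{eq:Lambda}.

For positive $r\in\An_1$, positivity of $\psi^0_r$ and Lemma~\ref{lem:B}(ii) give
\begin{equation}\label{eq:piLambda}
\pi_n(r)\le\Lambda_n(r)\le\e^{C\beta}\pi_n(r).
\end{equation}
Let $-s$ run over the zeros of $\pi_n$. For fixed $\beta$, the measures $\frac1n\sum\delta_s$ converge along a subsequence to a measure $\rho$ on $[0,\infty]$ of mass at most $1$. By \eqref{eq:piLambda}, $zF'(z)=\mathrm{const}+\int\frac z{z+s}\,d\rho(s)$ for positive $z\in\An_2$, and hence off the negative axis. The left side is analytic inside $\An_2$, so by Stieltjes inversion $\rho$ has no mass there. Let $\rho_+$ and $\rho_-$ be its parts above and below the annulus. Since $F$ has no constant term,
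\begin{equation}\label{eq:F}
F(z)=\int\log\Big(1+\frac zs\Big)d\rho_++\int\log\Big(1+\frac sz\Big)d\rho_-,\qquad\kappa_\pm=\int s^{\mp1}d\rho_\pm .
\end{equation}
This gives the second half of \eqref{eq:Lambda}.
\end{proof}

\begin{remark}
By \eqref{eq:piLambda}, the numbers $\kappa_\pm$ are determined by the Lyapunov exponent of $B_n(r)$. They do not depend on $\eta$, on $T$, or on the choice of an artificial end. Under (S2), equation \eqref{eq:div} identifies $dF+\tau\,dz/z$ with the differential on the curve that has purely imaginary periods and residues $1/\ell$ and $-1/k$ at the indicated points. Differentials of this kind define the action function in \cite{BB23}.
\end{remark}

\subsection{The rank one approximation}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
By Lemma~\ref{lem:B}(ii), the harmonic function $\log|\pi_n/\Lambda_n|$ is at least $-C\beta$ on $\An_1\cap\{|\arg z|\le0.9\pi\}$. By \eqref{eq:piLambda} it is nonpositive on the positive axis. Harnack's inequality bounds it by $C\beta$ at $z=r\e^{3\pi\ii/4}\in\An_2$. The entries of $B_n$ have negative zeros, so their moduli on a circle do not increase with $|\arg z|$. Therefore
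\begin{equation}\label{eq:negative}
\|B_n(-r)\|\le\e^{C\beta}\,|\Lambda_n(r\e^{3\pi\ii/4})| .
\end{equation}

Let $\cL_2(\xi)$ be the logarithm of the largest modulus of a $2\times2$ minor of $B_n$ on the circle $|z|=\e^{\beta\xi}$. This function is convex. By Lemma~\ref{lem:B}(iii), the maximum is attained on the negative axis. Put $\cL_0(\xi)=\log C_n+m_n\beta\xi$. For $r=\e^{\beta\xi}\in\An_3$, equations \eqref{eq:negative} and \eqref{eq:Lambda} give
\[
\cL_2(\xi)-2\cL_0(\xi)\le C\beta-n(\kappa_+r+\kappa_-/r).
\]
Use this at the two ends of $\An_3$. By convexity,
\begin{equation}\label{eq:L2}
\cL_2-2\cL_0\le C\beta-c\Gamma\qquad\text{on }[\xi_-+4\eta,\xi_+-4\eta].
\end{equation}

Let $z\in\An_4$ and $f\in\ker\Pi_0(z)$. By \eqref{eq:intertwine}, $B_nf\in\ker\Pi_n$, so
\[
\|B_n\psi^0\wedge B_nf\|=|\Lambda_n|\,\|\psi^n\wedge B_nf\|\ge|\Lambda_n|\,\|B_nf\|\big/\|1-\Pi_n\| .
\]
Since $n|F|=o(\Gamma)$ on $\An_4$, we have $\log|\Lambda_n|\ge\cL_0-o(\Gamma)-1$. Now \eqref{eq:L2} bounds $B_n(1-\Pi_0)=B_n-\Lambda_n\psi^n\chi$ as required.
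\end{proof}

\subsection{The ends of the gap}

We treat a non-artificial end $\xi_+$. The other end is symmetric. The idea is that $B_n$ cannot stay close to rank one across $\xi_+$, because the top eigenvalue of $\cA$ branches there.

\begin{lemma}\label{lem:band}
There are $\delta\ge\e^{-C\beta}$ and an interval $\mathcal J\subset[\e^{\beta(\xi_+-\eta)},\e^{\beta(\xi_++\eta)}]$ of length $\delta$ with the following property. For $r\in\mathcal J$ we have $|\im w_1(-r+\ii0)|\ge\delta$, and on the upper half of the circle $|z|=r$ the eigenvalue $w_1$ is at distance at least $\delta$ from the others.
\end{lemma}

\begin{proof}
First we show that $\cA(-r)$ is not nilpotent. Consider the nonzero real $f$ with $f(x+k)=-rf(x)$ that are nonnegative on some $k$ consecutive sites, say on $[1,k]$. Then $Q_tf$ is nonnegative and not identically zero on $[2,k]$, and it is nonnegative at $1$ or at $k+1$. Also, $A_tf/g_t$ is nonincreasing on $[0,k]$, positive at $0$ and negative at $k$. So both $Q_t$ and $A_t$ preserve this class of functions.

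Suppose that $w_1(-r+\ii0)$ is real for all $r$ with $|\beta^{-1}\log r-\xi_+|<\eta$. By (S1) and reflection, $w_1$ is then analytic on the corresponding annulus. It has no zeros, by the first paragraph, and it has bounded valence. By (V2), $\log w_1(\e^{\beta\xi})$ is affine up to $o(1)$ for $|\xi-\xi_+|\le\eta/2$. But $\log w_1(\e^{\beta\xi})=\beta\cE(\xi)+O(1)$, and $\cE$ has a corner at $\xi_+$. This is a contradiction for large $\beta$.

So $w_1(-r+\ii0)$ is nonreal on an open interval. Avoiding the finitely many zeros of the discriminant, we find by compactness some $\delta\in(0,1]$ with the required properties. The supremum of such $\delta$ is a semialgebraic function of the weights and of $\e^{\beta(\xi_+\pm\eta)}$, which are real powers of $\e^\beta$. Every function definable in the real field with power functions is polynomially bounded \cite{Mil94}. Applying this to $1/\delta$ gives $\delta\ge\e^{-C\beta}$.
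\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $R_\pm=\e^{\beta(\xi_+\pm4\eta)}$. The quantity to be estimated is $\beta V$, where
\begin{equation}\label{eq:V}
V=\sum_{\pi_n(-s)=0}\Big(\frac{R_+}{R_++s}-\frac{R_-}{R_-+s}\Big).
\end{equation}
On $[\xi_+-4\eta,\xi_++4\eta]$ the function $\cL$ is within $C\beta V$ of its chord. At the left end, $\cL_2-2\cL\le C\beta-c\Gamma$ by \eqref{eq:L2}, \eqref{eq:piLambda} and $F\ge0$. At the right end, $\cL_2-2\cL\le C\beta$ by Lemma~\ref{lem:B}. Since $\cL_2$ is convex,
\begin{equation}\label{eq:middle}
\cL_2-2\cL\le C\beta(1+V)-c\Gamma\qquad\text{on }[\xi_+-\eta,\xi_++\eta].
\end{equation}

Consider the average of $\log\frac{r+s}{|r-s|}$ over $r\in\mathcal J$. It is at most $C\beta$ if $R_-\le s\le R_+$, at most $CR_+/s$ if $s>R_+$, and at most $Cs/R_-$ if $s<R_-$. In each case it is at most $C\beta$ times the corresponding term of \eqref{eq:V}. So there is $r\in\mathcal J$ such that $|\pi_n(z)|\ge|\pi_n(-r)|\ge\e^{-C\beta V}\pi_n(r)$ for $|z|=r$. By \eqref{eq:middle}, on this circle all $2\times2$ minors of $B_n$ are at most $\epsilon|\pi_n(z)|^2$, where
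\[
\epsilon=\e^{C\beta(1+V)-c\Gamma}.
\]
It suffices to show that $\epsilon\ge\e^{-C'\beta}$ for some constant $C'$. Suppose that this fails for a large $C'$.

Let $\mathbf v$ be row $j_n$ of $B_n/\pi_n$, so that $\mathbf v_{j_0}=1$. Every row of $B_n/\pi_n$ is a multiple of $\mathbf v$ up to $O(\epsilon)$. So $B_n\cA=\cA_nB_n$ gives
\[
\mathbf v\cA=\omega\mathbf v+O(\e^{C\beta}\epsilon),\qquad\omega(z)=(\cA_nB_n)_{j_nj_0}/\pi_n .
\]
Hence $|\det(\omega-\cA)|\le\e^{C\beta}\epsilon$, and on the whole circle $\omega$ is within $\delta/3$ of an eigenvalue. At $z=r$ we have $\mathbf v\ge0$, and pairing with the Perron eigenvector shows that this eigenvalue is $w_1$. By continuity and Lemma~\ref{lem:band}, it remains $w_1$ along the upper half circle. But $\omega(-r)$ is real, while $|\im w_1(-r+\ii0)|\ge\delta$. This is a contradiction.
\end{proof}

\subsection{The random shift}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
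By Lemma~\ref{lem:group}, applied to all clusters, $Z$ is a multiple of $H(q_1,\dots,q_T)$. So this value is not zero. We first prove two properties of $H$.
\begin{enumerate}[(i)]
\item If all variables but one are positive, then $H$, as a function of the remaining variable, vanishes identically or has at most one zero inside $\An_1$, counted with multiplicity.
\item After a global change of sign, $H\ge0$ when all variables are positive, and also when two are negative points of $\An_1$ and the others are positive.
\end{enumerate}
Both properties pass to limits of weights, so we may assume (S2). Let $f$ be a nontrivial real linear combination of the $\psi(j)$, $j\in J$, where $\psi$ is the eigenfunction of $\cA_n$. Let $j_1=\min J$. Then
\[
\operatorname{div}\big(f/\psi(j_1)\big)+\mathcal D_{j_1}+\sum_{x=j_1}^{j_1+T-2}p_{\infty,x}
\]
is an effective divisor of degree $g+T-1$. On $\An_1$ and near the positive axis it records the zeros of the same combination of the $\psi^n_z(j)$. A real meromorphic function has an even number of zeros and poles on each oval. So our divisor has odd degree on each of the $g$ compact ovals.

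The negative part of $\An_1$ lies on a single oval, and the positive axis lies on the non-compact oval. Thus, if $f$ has $T-1$ positive zeros, it has at most one more zero in $\An_1$. This gives (i). If $f$ has $T-2$ positive zeros, it cannot have two more that are both positive, both negative points of $\An_1$, or complex conjugate points of $\An_1$. These three kinds of pairs form a connected set, and $H$ is real on it. So $H$ has a constant sign there, which gives (ii).

In each variable, $H$ is algebraic of bounded degree. By (V1), after normalization a subsequence converges to a nonzero real Laurent polynomial $P(\zeta)$. It is symmetric within each cluster and inherits (i) and (ii).

By (i), the exponent of each $\zeta_i$ in $P$ takes at most two values, which are consecutive. Thus every monomial of $P$ is a vertex of its Newton polytope, and dominates for a suitable choice of the $|\zeta_i|$. By (ii), its coefficient is positive and any two of its exponents have even sum. Within a cluster the exponents range over the same two consecutive values, so they are equal.

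Finally, let $q_i<q_j$, and consider a monomial whose exponents satisfy $v_i>v_j$. The Laurent series of $H$ in the near variables $u$ is symmetric. In the variables $\zeta$, exchanging the two exponents therefore multiplies the coefficient by $(q_j/q_i)^{v_i-v_j}\to\infty$. All normalized coefficients are at most $1$ in modulus, so this monomial does not occur in $P$. Dividing by $P(1,\dots,1)$ completes the proof.
\end{proof}

\section{The parameters $\sigma_\pm^2$ and locked weights}\label{sec:parameters}

\subsection{The critical size}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:F}, $\kappa_+\le\e^{-\beta(\xi_+-2\eta)}$ and $\kappa_-\le\e^{\beta(\xi_-+2\eta)}$. Since $\eta$ is arbitrary, and an artificial end can be placed arbitrarily far away, the upper bound follows.

The function $\pi_n(q\zeta)/\pi_n(q)$ is the generating function of the displacement, measured in periods, of a random path with $n$ steps. Cut the path into blocks of $2k$ steps and condition on its positions modulo $k$ at the ends of the blocks. The displacements of the blocks become independent. By Lemma~\ref{lem:shuffle}, each takes at least two values with probability at least $\e^{-C\beta}$. So $(z\partial_z)^2\log\pi_n(q)\ge n\e^{-C\beta}$. Dividing by $n$ and letting $n\to\infty$ gives $\sigma^2(1+o(1))=(z\partial_z)^2F(q)\ge\e^{-C\beta}$.

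If the gap is unbounded, these bounds also give the claim on $\sigma_+^2/\sigma_-^2$. Otherwise, divide Proposition~\ref{prop:sep} by $n$ and let $n\to\infty$. By \eqref{eq:V} and \eqref{eq:F},
\[
\kappa_+R_++\kappa_-/R_-\ge c\beta^{-1}\kappa_-\e^{-\beta(\xi_-+3\eta)} .
\]
The term $\kappa_-/R_-$ is negligible compared with the right side. As $\eta$ is arbitrary, $\kappa_+\e^{\beta\xi_+}\ge\kappa_-\e^{-\beta\xi_--o(\beta)}$. The other end of the gap gives the reverse inequality. The claim now follows from \eqref{eq:sigma}.
\end{proof}

\subsection{Locked weights}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $\xi_*=\xi_t$. The functions $g_t(y)z_t^{-y/k}$ and $g_t^*(x)z_t^{x/k}$ are periodic. So, for a closed strand, $E+m\xi_*$ is a sum of contributions of its \emph{passages} $(e_s,\dots,e_{s+\ell-1})$, $s\equiv t\pmod\ell$, taken modulo translation by $k\ZZ$. Any passage can follow any other, in exactly one way. The ground states are therefore the concatenations of passages of maximal contribution.

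The contribution of a passage is a linear form in $\log\nu$. A passage is determined by its edges modulo $k$, and the weights $a,b$ enter only through the factors $Q_s$. So different passages give different forms. Outside finitely many hyperplanes the maximal passage is unique, and Definition~\ref{def:locked} holds with $|M_s|=1$.

In the two-periodic model take $\sa=\e^{-\beta}$. All $z_t$ equal $1$. The function $g_t$ equals $1$ at even sites and $\sa^{(-1)^t}$ at odd sites. Hence $g_t(y)Q_t(x,y)g^*_{t+1}(x)$ equals $1$ for even $x$ and $\sa^{2(-1)^t}$ for odd $x$, for both values of $y$. The ground states at $0$ are the closed strands with $x_t\equiv t\pmod2$, and this forces $x_{t+1}=x_t-1$. So Definition~\ref{def:locked} holds with $M_t=\{(-t,-t),(-t-1,-t)\}$.
\end{proof}

\subsection{The two-periodic model}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $Q_t=1+\mathsf J_t$ and $D_t=1-\mathsf J_t$, with $\mathsf J_t(z)^2=1/z$. Thus $A_t(z)=zQ_t(z)$. For any two such operators, $(1-\mathsf J')(1+\mathsf J')=(1+\mathsf J)(1-\mathsf J)$. So we may solve \eqref{eq:shuffle} by exchanging them. Then $B_t^{(n)}$ consists of the last $n$ factors of $\cdots Q_{t+2}Q_{t+2}Q_{t+1}Q_{t+1}$, and $B_4=z^{-2}\cA$. A direct computation gives
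\[
\Tr\cA=2(z+1)^2+4(\sa^2+\sa^{-2})z,\qquad\det\cA=(z-1)^4 .
\]
Up to an additive constant, $F=\frac14\log(w_1/z)$. Therefore\footnote{For fixed $\sa$ this gives the variance $4(z\partial_z)^2F(1)=(\sa+\sa^{-1})^{-2}$ in the normalization of \cite{BBr26}. The example in Section 3 there lists twice this value. The binomial law at $\sa=1$ agrees with ours.} $F(z)=F(1/z)$ and $\sigma_\pm^2=\frac18\sa^2(1+o(1))$.

The second eigenvalue of $\cA$ is $O(\e^{-c\beta}|w_1|)$ on $\An_4$. Since $B_4=z^{-2}\cA$, Proposition~\ref{prop:rank} holds with $n\beta$ in place of $\Gamma$. With this replacement \eqref{eq:tiny} holds whenever $N\to\infty$. There are no far clusters. So the proof in Section~\ref{sec:proof} applies for all $N\to\infty$. Its Step 3 allows us to take $\gamma^\pm=N\sa^2/8$. It remains to identify $\sh+S$, which we do from the first particle.

By Proposition~\ref{prop:law}, the generating function of $(x^1_1-1)/2$, on the event that $x_1^1$ is odd, is proportional to $\sum_iB_1^{(N-1)}(N,2i+1)z^i$. Write $N=4n+j$ with $1\le j\le4$. Then $B_1^{(N-1)}=B_1^{(j-1)}(Q_1^2Q_2^2)^n$, where $Q_t^2f(x)=f(x)+2b_t(x)f(x-1)+f(x-2)$.

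For $|z|=1$ and $\sa\to0$, the top left eigenvector of $Q_1^2Q_2^2$ concentrates on the odd sites. The top right eigenfunction satisfies $f(2i+1)=z^i$ and $f(2i)=O(\sa)$. It follows that $B_1^{(j-1)}f(j)$ is proportional to $R_j(z)+o(1)$, where
\[
R_1=R_2=1,\qquad R_3=1+z,\qquad R_4=z .
\]
So the generating function is proportional to $z^n\e^{4nF(z)}(R_j(z)+o(1))$. If $N\sa^2$ is bounded, this shows that $\sh+S$ has asymptotically the law stated in the theorem. If $N\sa^2\to\infty$, it shows that $\sh-N/4=o(\sa\sqrt N)$. By the argument of Step 3, a shift of this size changes the Plancherel corners process by $o(1)$ in total variation.
\end{proof}

\end{document}
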